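\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Hf}{\mathcal{H}_{\mathrm f}}
\newcommand{\Df}{\mathcal{D}_{\mathrm f}}
\newcommand{\PO}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Or}{\mathcal{O}}
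\newcommand{\sH}{\sigma_{\mathrm{Hall}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\title{Purely linear response of the quantum Hall current for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A constant electric field of strength $\eps$ drives a periodic insulator into a non-equilibrium almost-stationary state, whose Hall current obeys the Kubo formula to all orders in $\eps$. This state is only known to persist for finite times. We prove that the Kubo formula nevertheless holds, with the same remainder, uniformly for all $t\in\R$. The result covers tight-binding models and, after averaging the current over one cyclotron period, Landau Hamiltonians with a smooth periodic potential. No non-resonance condition is imposed on $\eps$. The field must be commensurate with the lattice, which can be arranged by turning it through an angle smaller than any given power of $\eps$. For analytic models the remainder can be made exponentially small, again for all times. Two counterexamples show that neither the condition on the field nor the restriction on the models can simply be omitted.
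\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The quantum Hall effect concerns a steady current. An insulator is placed in a weak constant electric field, and the transverse current stays proportional to the field for as long as the field is kept on. For independent electrons at zero temperature, linear response theory \cite{Kubo} gives the proportionality constant as
\begin{equation}\label{eq:sigma}
\sH=\iu\,\tau\big(\Pi_0\big[[\Pi_0,X],[\Pi_0,Y]\big]\big),
\end{equation}
where $\Pi_0$ is the Fermi projection of the Hamiltonian $H_0$, $\tau$ is the trace per unit volume, and $X,Y$ are position operators. In two dimensions $2\pi\sH$ is an integer.

This linear law has no power-law corrections. For the charge transported by the insertion of a magnetic flux, this was proved by Klein and Seiler \cite{KS} and by Bachmann, De Roeck, Fraas and Lange \cite{BDFL}. Marcelli and Monaco \cite{MM} treated a macroscopic field, described by $H^\eps=H_0-\eps Y$. Building on \cite{Teufel,MPT}, they constructed for each $n$ a \emph{non-equilibrium almost-stationary state} (NEASS) $\Pi_n^\eps$ with $[H^\eps,\Pi_n^\eps]=\Or(\eps^{n+1})$. They showed that the current $J=\iu[H_0,X]$ satisfies
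\begin{equation}\label{eq:MM}
\tau(J\,\Pi^\eps_n)=\eps\,\sH+\Or(\eps^{n+1}).
\end{equation}
Wesle, Marcelli, Miyao, Monaco and Teufel \cite{WMMMT} extended this to interacting lattice fermions.

These are statements about finite times. Duhamel's formula propagates \eqref{eq:MM} with an error proportional to $|t|\,\eps^{n+1}$. One reaches in this way any power of $1/\eps$ (see \cite{HT}), and exponentially long times for analytic models \cite{Nenciu,JP}. The analysis of a voltage step in a mobility gap in \cite{DEF} is likewise confined to stretched-exponential times, while in \cite{CFLS} the limit $\eps\to0$ is taken before $t\to\infty$.

There is a real obstruction to following the state for longer, since the field brings occupied and empty bands into resonance. Ferrari \cite{Ferrari} related the current of a Floquet band to its Chern number, and Avron and Kons \cite{AK} argued that these Chern numbers generically vanish at any non-zero field. On the other hand, perturbative and numerical studies of models with few bands \cite{SN,PRCS,WS} indicate that the avoided crossings responsible for this change the long-time average of the current only by an exponentially small amount. We are not aware of a proof of the Kubo formula, in a macroscopic field and for a general class of models, which is uniform in time.

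\medskip

In this paper we give such a proof. Our main result, Theorem~\ref{thm:main}, strengthens \eqref{eq:MM} to
\begin{equation}\label{eq:intro}
\sup_{t\in\R}\Big|\tau\big(J\,\e^{-\iu tH^\eps}\,\Pi_n^\eps\,\e^{\iu tH^\eps}\big)-\eps\,\sH\Big|\le C\,\eps^{n+1}.
\end{equation}
It holds for gapped tight-binding models with any number of bands, in any dimension $d\ge2$. It also holds for Landau Hamiltonians with a smooth periodic potential of any size, with $J$ averaged over one cyclotron period. All small values of $\eps$ are allowed, resonant or not. The field has to be orthogonal to a family of lattice planes with spacing at least $\eps^m$, where $m$ is arbitrary. Every direction is within $\Or(\eps^m)$ of one with this property.

Corollary~\ref{cor:main} draws three consequences. The bound \eqref{eq:intro} holds for the state obtained from $\Pi_0$ by switching the field on slowly. Tight-binding models have an \emph{exactly} stationary state carrying the quantized current. For analytic models, a suitable initial state makes the remainder exponentially small for all times.

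We do not show that the state stays close to the NEASS. The idea is that two states which remain in resonance over a range of the transverse momentum $k$ must have nearly the same group velocity, so exchanging their occupations hardly affects the current. Two tools make this precise:
\begin{enumerate}
\item a \emph{low-frequency estimate} (Theorem~\ref{thm:low}), which says that the part of the velocity operator oscillating at frequencies of order $\eta$ has size $\Or(\eta^\kappa)$ on average over $k$;
\item a \emph{stability inequality} (Proposition~\ref{prop:stab}), which bounds the variation of the current over the whole time axis by a power of the commutator of the initial state with $H^\eps$.
\end{enumerate}
The first is a rate of convergence to the asymptotic velocity of Asch and Knauf \cite{AsK}. Such rates are known for one-dimensional periodic Jacobi and Schr\"odinger operators \cite{Fillman,Young}. Here we have no information on the crossings of the bands, and in the Landau case infinitely many bands enter each bounded energy window, so a different argument is needed.

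One might hope for \eqref{eq:intro} under the hypotheses of \cite{MM} alone, that is, for every gapped periodic Hamiltonian and every direction of the field. We show that this is false on both counts. We do not know whether the cyclotron average can be removed in the Landau case.

\medskip

Section~\ref{sec:model} introduces the models and recalls the NEASS. Section~\ref{sec:low} proves the low-frequency estimate, and Section~\ref{sec:main} the main theorem and its consequences. Section~\ref{sec:counter} contains the counterexamples. A bound on matrix elements between Landau levels is deferred to the Appendix.

\section{Model and mathematical framework}\label{sec:model}

\subsection{The models}
We use the setting of \cite[Section 2]{MM}; numbering in \cite{MM} refers to its first arXiv version. The Hilbert space is $L^2(\mathcal X)\otimes\C^N$, where $\mathcal X\subset\R^d$ is invariant under a Bravais lattice $\Gamma$ with fundamental cell $\mathcal C$ and dual lattice $\Gamma^*$. The lattice acts by commuting, possibly magnetic, translations $T_\gamma$. An operator $A$ is \emph{periodic} if it commutes with all of them. It then has Bloch--Floquet--Zak fibers $A(\kk)$, $\kk\in\R^d$, on a fixed space $\Hf$, and $\iu[A,X_j]$ has the fibers $\partial_{k_j}A(\kk)$. The trace per unit volume $\tau(A)$ is $|\mathcal C|^{-1}$ times the mean of $\Tr A(\kk)$ over the Brillouin zone. We put
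\[
\|A\|_{1,\infty}:=\operatorname*{ess\,sup}_{\kk}\,\Tr|A(\kk)|.
\]
We write $\Df$ for the domain of the fibers of $H_0$, with the graph norm. The spaces $\PO(\Hf)$ and $\PO(\Hf,\Df)$ consist of the periodic operators whose fibers are smooth in $\kk$ as bounded maps $\Hf\to\Hf$ and $\Hf\to\Df$, respectively. They are normed by the maximum over the Brillouin zone.

\begin{assumption}\label{ass}
The Fermi energy $E_{\mathrm F}$ lies in a spectral gap of $H_0$, and one of the following holds.
\begin{enumerate}[leftmargin=3em]
\item[(TB)] $d\ge2$, the set $\mathcal X$ has finitely many points per cell, and $H_0$ is a periodic self-adjoint operator whose kernel decays faster than any power of the distance.
\item[(L)] $\mathcal X=\R^2$, $N=1$, and $H_0=\frac12(v_x^2+v_y^2)+V$ with $v_x=p_x+BY$, $v_y=p_y$ and $B>0$. The potential $V$ is real, smooth and $\Gamma$-periodic, and $B|\mathcal C|\in2\pi\N$.
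\end{enumerate}
\end{assumption}

Both cases satisfy the hypotheses of \cite{MM}, and $\Pi_0=1_{(-\infty,E_{\mathrm F})}(H_0)$ has fibers of finite rank. Any rational flux is included by enlarging the cell. The coordinates $x,y$ refer to two orthonormal vectors $e_x,e_y$, whose orientation relative to the crystal is arbitrary. We set $H^\eps=H_0-\eps Y$ and $J=\iu[H_0,X]$.

\begin{definition}
The field is \emph{commensurate, with spacing $a>0$}, if $\{\gamma\cdot e_y:\gamma\in\Gamma\}=a\Z$.
\end{definition}

Equivalently, $e_y$ is parallel to a primitive vector of $\Gamma^*$ of length $2\pi/a$. Thus $a$ is bounded above. By approximating a long vector by a point of $\Gamma^*$, one sees that every direction is within an angle $\Or(a_0)$ of one with spacing $a\ge a_0$.

Constants $C,c>0$, also those implicit in $\Or(\cdot)$, may depend on the crystal and on auxiliary integers or test functions. They never depend on $\eps$, on time, or on the orientation of the axes. We take $\eps>0$ small; in particular $\eps a\le1$.

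\subsection{Dynamics and current}
Let $\alpha_t(A)=\e^{\iu tH^\eps}A\,\e^{-\iu tH^\eps}$ and $\rho(t)=\alpha_{-t}(\rho)$. We have $\e^{-\iu tH^\eps}=\e^{\iu\eps tY}\U(t)$, where $\U(t)$ is periodic and
\begin{equation}\label{eq:U}
\iu\,\partial_t\,\U(t,\kk)=H_0(\kk+\eps te_y)\,\U(t,\kk).
\end{equation}
Hence $\alpha_t$ preserves periodicity, $\tau$ and $\|\cdot\|_{1,\infty}$. The \emph{defect} of a periodic operator $\rho$ is
\[
\delta(\rho):=\sup_{t\ne0}|t|^{-1}\|\rho(t)-\rho\|_{1,\infty}.
\]
If $P\in\PO(\Hf,\Df)$ is a projection whose fibers have the same rank as those of $\Pi_0$, Duhamel's formula gives $\delta(P)\le C\|[H^\eps,P]\|$.

We now define two bounded periodic operators, the \emph{observed current} $\JJ$ and the \emph{drift velocity} $W$. In case (TB), $\JJ:=W:=J$. In case (L) we have $J=v_x$, and with $T_{\mathrm c}=2\pi/B$ we put
\[
\JJ:=\frac1{T_{\mathrm c}}\int_0^{T_{\mathrm c}}\alpha_u(J)\,\di u,\qquad W:=\frac{\eps-\partial_yV}{B}.
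\]
To see that $\JJ$ is bounded, let $Z=v_x+\iu v_y$. Since $\iu[H^\eps,Z]=-\iu BZ-\partial_xV+\iu BW$,
\begin{equation}\label{eq:Z}
\alpha_u(Z)=\e^{-\iu Bu}Z+\int_0^u\e^{-\iu B(u-s)}\alpha_s(-\partial_xV+\iu BW)\,\di s .
\end{equation}
Averaging over $u$ and taking the symmetric part gives
\[
\JJ=\frac1{T_{\mathrm c}}\int_0^{T_{\mathrm c}}\Big((1-\cos Bu)\,\alpha_u(W)+\frac{\sin Bu}{B}\,\alpha_u(\partial_xV)\Big)\di u .
\]
So in both cases $\|\JJ\|\le C$. As sine and cosine have mean zero, we also obtain
\begin{equation}\label{eq:JW}
|\tau(\JJ\rho(t))-\tau(W\rho(t))|\le C\,\delta(\rho)\qquad\text{for all }t\in\R.
\end{equation}

\subsection{Almost-stationary states}
We use the following result.

\begin{theorem}[{\cite[Theorem 3.1, Corollary 3.3]{MM}}]\label{thm:neass}
There are self-adjoint operators $A_j\in\PO(\Hf,\Df)$, off-diagonal with respect to $\Pi_0$, such that
\[
\Pi_n^\eps=\e^{\iu\mathcal S}\,\Pi_0\,\e^{-\iu\mathcal S},\qquad \mathcal S=\sum_{j=1}^n\eps^jA_j,
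\]
satisfies $\|[H^\eps,\Pi^\eps_n]\|\le C\eps^{n+1}$. Moreover $\Pi_n^\eps$ is bounded in $\PO(\Hf,\Df)$ and $[X,\Pi_n^\eps]$ is bounded in $\PO(\Hf)$, uniformly in $\eps$.
\end{theorem}

The $A_j$ are polynomials in the components of $e_y$, so these bounds are uniform in the orientation. Clearly
\begin{equation}\label{eq:nn}
\|\Pi_n^\eps-\Pi^\eps_{n'}\|_{1,\infty}\le C\eps^{n+1}\qquad\text{for }n'\ge n.
\end{equation}
The part of the next lemma which concerns $J$ is the computation of \cite[Section 4.3]{MM}.

\begin{lemma}\label{lem:zero}
Let $P\in\PO(\Hf,\Df)$ be an orthogonal projection with $\|P-\Pi_0\|<1$, $\|P\|_{\PO(\Hf,\Df)}\le C$ and $\|[X,P]\|\le C$. Then both $\tau(JP)$ and $\tau(\JJ P)$ equal $\eps\sH+\Or(\|[H^\eps,P]\|)$.
\end{lemma}

\begin{proof}
Put $A=[[P,X],P]$, so that $[P,X]=[A,P]$. Since $\tau([H_0P,X])=0$,
\[
\tau(JP)=-\iu\,\tau(H_0[A,P])=\iu\,\tau([H_0,P]A)=\iu\eps\,\tau([Y,P]A)+\iu\,\tau([H^\eps,P]A).
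\]
By cyclicity, $\iu\tau([Y,P]A)$ is the expression \eqref{eq:sigma} with $P$ in place of $\Pi_0$. This expression is invariant under conjugation by unitaries in $\PO(\Hf)$ \cite[Remark 4.3, Proposition 4.4]{MM}, and such a unitary maps $\Pi_0$ to $P$ because $\|P-\Pi_0\|<1$. This proves the claim for $J$.

In case (L), \eqref{eq:Z} shows that $\|JP(u)\|\le C$ for $0\le u\le T_{\mathrm c}$. The identity
\[
P(u)JP(u)-PJP=(P(u)-P)JP(u)+(JP)^*(P(u)-P)
\]
gives $\tau(JP(u))=\tau(JP)+\Or(\delta(P))$. It remains to average over $u$.
\end{proof}

\subsection{Reduction to a cylinder}
Let the field be commensurate. Then $\Gamma_0=\{\gamma\in\Gamma:\gamma\cdot e_y=0\}$ has rank $d-1$, and its translations commute with $H^\eps$. The Bloch--Floquet--Zak transform with respect to $\Gamma_0$ gives fibers $A[k]$, $k\in\R^{d-1}$, acting on functions on the cylinder $\mathcal X/\Gamma_0$. For bounded periodic $A$, let $\|A\|_*$ be the mean value of the periodic function $k\mapsto\|A[k]\|$. Since $\|A[k]\|$ is the essential supremum of $\|A(\kk)\|$ over the remaining component $k_y$,
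\begin{equation}\label{eq:holder}
|\tau(A\rho)|\le C\,\|A\|_*\,\|\rho\|_{1,\infty}.
\end{equation}
From now on $k$ denotes the component conjugate to $x$, and a prime denotes $\partial_k$. If $d>2$, the other components are parameters in which all estimates are uniform.

\begin{lemma}\label{lem:fiber}
Up to a unitary transformation depending on $k$,
\[
H^\eps[k]=h(k)+wk,\qquad W[k]=G'(k)+w,\qquad h(k)=D+G(k),
\]
with $w\in\R$, $D$ self-adjoint, and $G(k)$ bounded and self-adjoint. There is a self-adjoint operator $\Xi$ commuting with $D$ such that, with $\chi_A=1_A(\Xi)$ and $Q_\Lambda=1_{[-\Lambda,\Lambda]}(D)$ for $\Lambda\ge1$, the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item For every $\xi\in\R$, the rank of $\chi_{[\xi,\xi+1]}$ is at most $C/a$ in case (TB), and the rank of $\chi_{[\xi,\xi+1]}Q_\Lambda$ is at most $C\Lambda/a$ in case (L).
\item $\|\partial_k^sG\|\le C_s$ and $\|\chi_AG\chi_{A'}\|\le C_s\dist(A,A')^{-s}$ for all $s\in\N_0$.
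\item In case (L), $\|Q_\Lambda\,\chi_{\{|\xi|\ge R\}}\,\partial_k^sG\,Q_\Lambda\|\le C\Lambda(\eps R)^{-1/8}$ for $s=0,1$ and $R>0$.
\item For each $k$, a unitary commuting with $G'(k)$ conjugates $h(k)$ to $h(k)+\eps a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (TB) take $\Xi=Y$, $D=-\eps Y$, $G(k)=H_0[k]$ and $w=0$. A slice of the cylinder of height $a$ contains as many sites as a unit cell, which gives (i). Item (ii) follows from the Schur test.

In case (L), $\Gamma_0=\Z\,\ell e_x$ with $\ell=|\mathcal C|/a$. The substitution $y\to y-k/B$ gives $w=\eps/B$ and
\[
D=\tfrac12(p_x+By)^2+\tfrac12p_y^2-\eps y+\overline V,\qquad G(k)=V(x,y-k/B)-\overline V,
\]
where $\overline V$ is the mean of $V$. Take $\Xi=p_x$, whose eigenvalues are the $q\in\frac{2\pi}{\ell}\Z$. On each eigenspace, $D$ is a shifted harmonic oscillator with simple eigenvalues
\begin{equation}\label{eq:Dspec}
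B(n+\tfrac12)+\eps q/B+\overline V-\eps^2/(2B^2),\qquad n\in\N_0 .
\end{equation}
This gives (i). The Fourier mode $\gamma^*$ of $V$ shifts $q$ by $\gamma^*\cdot e_x$, and the Fourier coefficients decay rapidly, which gives (ii). Item (iii) is proved in Appendix~\ref{app}.

In both cases, (iv) is provided by the fibers of $T_\gamma$ for any $\gamma\in\Gamma$ with $\gamma\cdot e_y=a$.
\end{proof}

\section{Low frequencies of the velocity operator}\label{sec:low}

For $g\in C_c^\infty(\R)$ write $g(\omega)=\int\hat g(s)\e^{\iu s\omega}\di s$, and let
\[
\mathcal M^g_\eta(A):=\int\hat g(s)\,\alpha_{s/\eta}(A)\,\di s .
\]
This operation multiplies the component of $A$ with frequency $\omega$ by $g(\omega/\eta)$. In particular $\mathcal M_\eta^{g}\mathcal M_\eta^{\tilde g}=\mathcal M_\eta^{g\tilde g}$. Fix $g_0\in C_c^\infty((-8,8))$ with $g_0=1$ on $[-6,6]$, and set
\[
g_1(\omega)=g_0(\omega)-g_0(2\omega),\qquad W_\eta:=\mathcal M_\eta^{g_1}(W).
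\]

\begin{theorem}\label{thm:low}
Let Assumption~\ref{ass} hold. Let $\kappa\in(0,1)$ be arbitrary in case (TB), and let $\kappa=1/37800$ in case (L). For every commensurate field and all $\eta\in(0,1]$,
\[
\|W_\eta\|_*\le C\,(\eps a)^{-6}\,\eta^\kappa .
\]
\end{theorem}

We have not tried to optimize the exponent in case (L). Only its positivity matters for the main theorem.

\subsection{Reduction to matrix elements}
We call two unit vectors $\psi,\psi'$ an \emph{$\eta$-pair at energy $E$} for $h(k)$ if $\psi\in\Ran1_I(h(k))$ and $\psi'\in\Ran1_{I'}(h(k))$, for some intervals $I,I'\subset[E-10\eta,E+10\eta]$ with $\dist(I,I')\ge\eta$. Define
\[
\beta(k):=\sup\big\{|\ip{\psi}{G'(k)\psi'}|:\ (\psi,\psi')\text{ is an $\eta$-pair for }h(k)\big\}.
\]
By Lemma~\ref{lem:fiber}(iv) it is enough to consider $|E|\le1$. Then $\psi\perp\psi'$, and both vectors satisfy
\begin{equation}\label{eq:quasi}
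\|(h(k)-E)\psi\|\le10\eta,\qquad\|(1+|D|)\psi\|\le C .
\end{equation}

Let $P_j=1_{[j\eta,(j+1)\eta)}(h(k))$. The function $g_1$ vanishes unless $3<|\omega|<8$, so $P_jW_\eta[k]P_{j'}=0$ unless $3\le|j-j'|\le8$. Each remaining block has norm at most $\|\hat g_1\|_1\|P_jG'(k)P_{j'}\|\le C\beta(k)$. Therefore $\|W_\eta[k]\|\le C\beta(k)$. It thus suffices to prove, for every interval $\mathcal I$ of length one, that
\begin{equation}\label{eq:goal}
\int_{\mathcal I}\beta(k)\,\di k\le C(\eps a)^{-6}\eta^\kappa,
\end{equation}
where the integral is an upper integral.

In both cases we turn small differences of energies into small energies by passing to a tensor square, using the identity
\begin{equation}\label{eq:tensor}
\ip{\varphi\otimes\varphi}{(A\otimes1-1\otimes A)\,\varphi\otimes\varphi'}=\ip{\varphi}{A\varphi}\ip{\varphi}{\varphi'}-\|\varphi\|^2\ip{\varphi}{A\varphi'} .
\end{equation}

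\subsection{Proof of Theorem~\ref{thm:low} for tight-binding models}
Fix an integer $s\ge8$. We prove \eqref{eq:goal} with $\kappa=1-7/s$.

We first localize the pairs. Let $r=2\eps^{-1}\eta^{-1/s}$ and $F_j=\chi_{\{|\xi|>jr\}}$. On $\Ran F_1$ we have $|D-E|\ge\eta^{-1/s}$. By \eqref{eq:quasi} and Lemma~\ref{lem:fiber}(ii),
\[
(D-E)F_{j+1}\psi=-F_{j+1}GF_j\psi+\Or(\eta),
\]
and hence $\|F_{j+1}\psi\|\le C\eta^{1/s}(\|F_j\psi\|+\eta)$ for $j\ge0$. After $s$ steps, $\|F_s\psi\|\le C\eta$. The same holds for $\psi'$. The projection $\theta=1-F_s$ has rank
\[
M\le C(\eps a)^{-1}\eta^{-1/s}.
\]

On $\Ran\theta\otimes\Ran\theta$ let $L(k)=\theta h(k)\theta\otimes1-1\otimes\theta h(k)\theta$, and put $\Psi=\theta\psi\otimes\theta\psi$ and $\Psi'=\theta\psi\otimes\theta\psi'$. Then $L(k)\Psi$ and $L(k)\Psi'$ are $\Or(\eta)$, and by \eqref{eq:tensor}
\[
\ip{\Psi}{L'(k)\Psi'}=-\ip{\psi}{G'(k)\psi'}+\Or(\eta).
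\]
Cover $\mathcal I$ by at most $2\eta^{-1/s}$ intervals of length $\eta^{1/s}$. On each of them, replace $L$ by its Taylor polynomial $\widetilde L$ of degree $s$ at the midpoint. This changes $L$ and $L'$ by $\Or(\eta)$. The matrix $\mathcal R(k)=\eta(\widetilde L(k)-\iu\eta)^{-1}$ has norm at most one, and
\[
\widetilde L'=-\eta^{-1}(\widetilde L-\iu\eta)\,\mathcal R'\,(\widetilde L-\iu\eta).
\]
Taking the matrix element between $\Psi$ and $\Psi'$, we obtain
\[
\beta(k)\le C\eta\,(1+\|\mathcal R'(k)\|).
\]

We finish with a counting argument familiar from Spijker's lemma \cite{Spijker}. The real and imaginary parts of each of the $M^4$ entries of $\mathcal R$ are rational functions of degree at most $2sM^2$, with values in $[-1,1]$. Unless it is constant, such a function takes each value at most $2sM^2$ times, so its total variation is at most $4sM^2$. Thus $\int\|\mathcal R'\|\,\di k\le8sM^6$ on each small interval. Summing over the intervals,
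\[
\int_{\mathcal I}\beta\,\di k\le C\eta^{1-1/s}M^6\le C(\eps a)^{-6}\eta^{1-7/s}.\qquad\qed
\]

\subsection{A crossing lemma}
In case (L) the pairs need not be localized, since by \eqref{eq:Dspec} a large potential energy can be compensated by a high Landau level. The following lemma replaces the counting argument. It needs only an approximation of finite rank, with an accuracy unrelated to $\eta$.

\begin{lemma}\label{lem:cross}
Let $L(k)=L_0+K(k)$, where $L_0$ is self-adjoint, and $K$ is a $C^2$ family of bounded self-adjoint operators with $\|K''\|\le b$ for some $b\ge1$. Let $S$ be a contraction with range in the domain of $L_0$. Let $\mu\in(0,1]$, $\zeta>0$ and $M\in\N$. Suppose that, for every $k$, the operator $S^*K'(k)S$ is within $\mu/8$ of an operator of rank at most $M$. Let $\mathcal E$ be the set of $k\in\mathcal I$ for which there are vectors $u,u'$ of norm at most one with
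\[
\|L(k)Su\|\le\zeta,\qquad\|L(k)Su'\|\le\zeta,\qquad|\ip{Su}{K'(k)Su'}|\ge\mu .
\]
Then $\mathcal E$ has outer measure at most $CbM^3\zeta/\mu^2$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $p=2M$, $l=\mu/(16pb)$ and $z=32p\zeta/\mu$. Suppose that an interval of length $l$ contains points $k_1,\dots,k_p\in\mathcal E$ at mutual distances at least $z$. Let $u_i,u_i'$ be the corresponding vectors, and consider the $p\times p$ matrix
\[
\mathsf A_{ij}=\ip{Su_i}{K'(k_1)Su'_j}.
\]
We have $|\mathsf A_{ii}|\ge\mu-bl\ge7\mu/8$. For $i\ne j$,
\[
\big|\ip{Su_i}{(K(k_i)-K(k_j))Su_j'}\big|=\big|\ip{L(k_i)Su_i}{Su_j'}-\ip{Su_i}{L(k_j)Su_j'}\big|\le2\zeta,
\]
and therefore $|\mathsf A_{ij}|\le2\zeta/z+bl=\mu/(8p)$. So all singular values of $\mathsf A$ are at least $3\mu/4$. In trace norm, $\mathsf A$ is then at distance at least $3p\mu/8$ from the matrices of rank at most $M=p/2$.

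On the other hand, the maps sending the standard basis of $\C^p$ to $(u_i)$ and to $(u_i')$ have Hilbert--Schmidt norm at most $\sqrt p$. By the hypothesis on $S^*K'(k_1)S$, that distance is at most $p\mu/8$, a contradiction.

Hence, in any interval of length $l$, the set $\mathcal E$ is covered by fewer than $p$ intervals of length $2z$. Its outer measure is at most $2pz(1+1/l)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low} for Landau Hamiltonians}
Define $\mu$ and $\lambda$ by
\[
\lambda=\mu^{60},\qquad\eta=\lambda^{210},
\]
so that $\eta^\kappa=\mu^{1/3}$. Since $\beta\le C$, the bound \eqref{eq:goal} is trivial unless $\mu$ is smaller than both $\eps a$ and a small constant, which we assume. In particular $a\ge\mu$ and $\eps\ge\lambda$. We will show that
\begin{equation}\label{eq:goalL}
\beta(k)\le C\mu^{1/3}\quad\text{for all $k\in\mathcal I$ outside a set of measure }C\mu .
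\end{equation}
This implies \eqref{eq:goal}.

Let $S_0=(1+|D|)^{-1}$. Lemma~\ref{lem:fiber}(iii) with $\Lambda=(\eps R')^{1/16}$ gives
\begin{equation}\label{eq:tail}
\|S_0\,\chi_{\{|\xi|\ge R'\}}\,G'\,S_0\|\le C(\eps R')^{-1/16}\qquad\text{for }\eps R'\ge1 .
\end{equation}
Put $R=\lambda^{-33}$ and $r=\mu^{-1}$, and consider the nested ``barriers''
\[
\mathcal B_j=\{\xi:\ \big||\xi|-R\big|\le jr\}\subset\{|\xi|\ge R/2\},\qquad1\le j\le421 .
\]
Write $\chi_j=\chi_{\mathcal B_j}$. Let $\Sigma$ be the set of eigenvalues in $[-2,2]$ of the restriction of $D$ to $\Ran\chi_{421}$. It does not depend on $k$, and it has at most $Cr/a\le C\mu^{-2}$ elements. We distinguish the pairs according to the distance of their energy from $\Sigma$.

\smallskip
\emph{Step 1: energies within $\lambda$ of $\Sigma$.}
Take $\Lambda=C/\mu$ and $R'=C\mu^{-16}/\eps$ with $C$ large. By \eqref{eq:tail}, the operator $S_0G'S_0$ is within $\mu/8$ of $Q_\Lambda\chi_{\{|\xi|<R'\}}S_0G'S_0$. The latter has rank at most $M\le C\Lambda R'/a\le C\mu^{-18}$.

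For each $E_0\in\Sigma$, apply Lemma~\ref{lem:cross} with $L=h-E_0$, $S=S_0$ and $\zeta=11\lambda$. The union of the exceptional sets has measure at most $C\mu^{-2}\cdot\mu^{-54}\lambda\mu^{-2}\le C\mu$. By \eqref{eq:quasi}, the vectors of a pair with $|E-E_0|\le\lambda$ are of the form required in the lemma, after division by a constant. So, outside this union, $|\ip{\psi}{G'\psi'}|\le C\mu$ for all pairs with $\dist(E,\Sigma)\le\lambda$.

\smallskip
\emph{Step 2: at all other energies the barrier is opaque.}
Let $|E|\le1$ and $\dist(E,\Sigma)>\lambda$. We claim that
\begin{equation}\label{eq:barrier}
\|\chi_1\,1_{[E-10\eta,E+10\eta]}(h)\|\le C\eta/\lambda .
\end{equation}
Let $\psi$ be a unit vector in this spectral subspace. With $Q=Q_{\lambda^{-2}}$, put $a_j=\|\chi_j\psi\|$ and $b_j=\|(1-Q)\chi_j\psi\|$. Since $\eta$ is a fixed power of $1/r$, Lemma~\ref{lem:fiber}(ii) gives
\[
(D-E)\chi_j\psi=-\chi_jG\chi_{j+1}\psi+\Or(\eta),\qquad j\le420 .
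\]
Applying $1-Q$, we find $b_j\le C\lambda^2(a_{j+1}+\eta)$. To apply $Q$, note that $|D-E|\ge\lambda$ on $\Ran\chi_j$, and that $\|Q\chi_jGQ\|\le C\lambda^{-2}(\eps R)^{-1/8}\le C\lambda^2$ by Lemma~\ref{lem:fiber}(iii). Thus
\[
\lambda\|Q\chi_j\psi\|\le C\lambda^2a_{j+1}+Cb_{j+1}+C\eta .
\]
Together, the two bounds give $a_j\le C\lambda\,a_{j+2}+C\eta/\lambda$ for $j\le419$. Iterating $210$ times yields $a_1\le C\lambda^{210}+C\eta/\lambda$, which is \eqref{eq:barrier}.

\smallskip
\emph{Step 3: cutting at the barrier.}
Let $(\psi,\psi')$ be a pair at an energy as in Step 2, with intervals $I,I'$. Put $\theta=\chi_{[-R,R]}$, $\varphi=\theta\psi$ and $\varphi'=\theta\psi'$. Lemma~\ref{lem:fiber}(ii) gives
\[
[h,\theta]=\chi_1[G,\theta]\chi_1+\Or(\eta^2).
\]
By \eqref{eq:barrier}, both $(h-E)\varphi$ and $(h-E)\varphi'$ are $\Or(\eta/\lambda)$, and
\[
\|1_I(h)\,[h,\theta]\,1_{I'}(h)\|\le C\eta^2/\lambda^2 .
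\]
Recall that $\|\mathsf X\|\le\eta^{-1}\|h_1\mathsf X-\mathsf Xh_2\|$ whenever $h_1,h_2$ are self-adjoint with spectra in two intervals at distance at least $\eta$. Applied to $\mathsf X=1_I(h)\,\theta\,1_{I'}(h)$, this gives
\begin{equation}\label{eq:orth}
|\ip{\varphi}{\varphi'}|=|\ip{\psi}{\theta\psi'}|\le C\eta/\lambda^2\le C\mu .
\end{equation}
Moreover, by \eqref{eq:quasi} and \eqref{eq:tail},
\begin{equation}\label{eq:cut}
\ip{\psi}{G'\psi'}=\ip{\varphi}{G'\varphi'}+\Or(\mu).
\end{equation}

\smallskip
\emph{Step 4: the tensor square.}
Let $L=h\otimes1-1\otimes h$ and $S=S_0\theta\otimes S_0\theta$. For $\Lambda=C/\mu$, the operator $S_0\theta$ is within $\mu/C$ of $S_0\theta Q_\Lambda$, which has rank at most $C\Lambda R/a\le C\lambda^{-34}$. So Lemma~\ref{lem:cross} applies with $M\le C\lambda^{-68}$ and $\zeta=C\eta/\lambda$. Its exceptional set does not depend on $E$, and has measure at most $C\lambda^{-204}\lambda^{209}\mu^{-2}\le C\mu$.

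For $k$ outside this set, we use the vectors $\varphi\otimes\varphi$ and $\varphi\otimes\varphi'$, divided by a constant. From \eqref{eq:tensor} and \eqref{eq:orth} we get
\[
\|\varphi\|^2\,|\ip{\varphi}{G'\varphi'}|\le C\mu .
\]
As $|\ip{\varphi}{G'\varphi'}|\le C\|\varphi\|$, it follows that $|\ip{\varphi}{G'\varphi'}|^3\le C\mu$. Together with \eqref{eq:cut} and Step 1, this proves \eqref{eq:goalL}.\qed

\section{Validity of the Kubo formula for all times}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and let $n,m\in\N$. There is a constant $C$ such that, for all small $\eps>0$ and every commensurate field with spacing $a\ge\eps^m$,
\begin{equation}\label{eq:main}
\sup_{t\in\R}\big|\tau\big(\JJ\,\Pi^\eps_n(t)\big)-\eps\,\sH\big|\le C\,\eps^{n+1}.
\end{equation}
Here $\JJ$ is the current $J$ in case (TB), and its average over one cyclotron period in case (L).
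\end{theorem}

A fixed commensurate direction satisfies the hypothesis for all small $\eps$.

\begin{corollary}\label{cor:main}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item Let $f$ be smooth and real, with $f=0$ on $(-\infty,-1]$ and $f=1$ on $[0,\infty)$. Let $\eps^{-1/m}\le T\le\eps^{-m}$. Evolve $\Pi_0$ from time $-T$ to time $0$ with the Hamiltonian $H_0-\eps f(t/T)Y$, and call the result $\rho$. Then
\[
\sup_{t\ge0}|\tau(\JJ\rho(t))-\eps\sH|\le C\eps^{n+1}.
\]
\item In case (TB), the strong limit $\overline\Pi=\lim_{t\to\infty}t^{-1}\int_0^t\Pi_n^\eps(s)\,\di s$ exists. It is periodic, commutes with $\e^{\iu tH^\eps}$, and satisfies
\[
0\le\overline\Pi\le1,\qquad\tau(\overline\Pi)=\tau(\Pi_0),\qquad\tau(J\,\overline\Pi)=\eps\sH+\Or(\eps^{n+1}).
\]
\item In case (L), and in case (TB) if the kernel of $H_0$ decays exponentially, there is a periodic orthogonal projection $\Pi_*^\eps=\Pi_0+\Or(\eps)$ with
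\[
\sup_{t\in\R}|\tau(\JJ\,\Pi_*^\eps(t))-\eps\sH|\le Ca^{-6}\e^{-c/\eps}.
\]
No lower bound on $a$ is needed here.
\end{enumerate}
\end{corollary}

\subsection{A stability inequality}
The key step does not involve the spectral gap or the specific form of the NEASS.

\begin{proposition}\label{prop:stab}
Let the field be commensurate, and let $\kappa$ be as in Theorem~\ref{thm:low}. For every periodic $\rho$ with $\|\rho\|_{1,\infty}\le C$ and $\delta(\rho)\le1$,
\[
\sup_{t\in\R}|\tau(\JJ\rho(t))-\tau(\JJ\rho)|\le C(\eps a)^{-6}\,\delta(\rho)^\kappa .
\]
\end{proposition}

\begin{proof}
Write $\delta=\delta(\rho)$. By \eqref{eq:JW} we may replace $\JJ$ by $W$. For bounded periodic $A$ and $g\in C_c^\infty(\R)$,
\[
\tau\big(\mathcal M^g_\eta(A)\rho(t)\big)-g(0)\,\tau(A\rho(t))=\int\hat g(s)\,\tau\big(A\,(\rho(t+s/\eta)-\rho(t))\big)\,\di s .
\]
By \eqref{eq:holder}, the right-hand side is at most $C\|A\|_*\,\delta/\eta$ in modulus, \emph{uniformly in $t$}.

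We use this twice. First, with $A=W$, $g=g_0$ and $\eta=1$, it gives
\[
\tau(W\rho(t))=\tau\big(\mathcal M_1^{g_0}(W)\rho(t)\big)+\Or(\delta).
\]
Second, take $A=W_\eta$, and $g$ with $g(0)=0$ and $g=1$ on the support of $g_1$. Then $\mathcal M_\eta^g(W_\eta)=W_\eta$. Together with the direct bound \eqref{eq:holder} and Theorem~\ref{thm:low}, we obtain
\[
|\tau(W_\eta\,\rho(t))|\le C(\eps a)^{-6}\eta^\kappa\min\{1,\delta/\eta\}.
\]
Since $0<\kappa<1$, the sum of the right-hand side over $\eta=2^{-j}$, $j\ge0$, is at most $C(\eps a)^{-6}\delta^\kappa$. Now
\[
\mathcal M_1^{g_0}(W)=\sum_{j=0}^{l-1}W_{2^{-j}}+W^{(l)},\qquad W^{(l)}:=\mathcal M^{g_0}_{2^{-l}}(W).
\]
Therefore, with constants independent of $t$ and $l$,
\[
\tau(W\rho(t))-\tau(W\rho)=\tau\big((\alpha_t(W^{(l)})-W^{(l)})\rho\big)+\Or\big((\eps a)^{-6}\delta^\kappa\big).
\]
Finally, $\|\alpha_t(W^{(l)})-W^{(l)}\|\le 2^{-l}|t|\,\|\hat g_0'\|_1\|W\|$. For fixed $t$ this tends to zero as $l\to\infty$.
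\end{proof}

\begin{remark}
In case (TB) every $\kappa<1$ is allowed. No exponent larger than one is possible unless the current is conserved, as one sees by multiplying $\rho$ by a small number.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $n'\ge n$ with $\kappa(n'+1)\ge n+1+6(m+1)$. By Theorem~\ref{thm:neass}, $\delta(\Pi^\eps_{n'})\le C\eps^{n'+1}$. Proposition~\ref{prop:stab} and Lemma~\ref{lem:zero} give, uniformly in $t$,
\[
\tau(\JJ\,\Pi_{n'}^\eps(t))=\tau(\JJ\,\Pi_{n'}^\eps)+\Or\big(\eps^{\kappa(n'+1)-6(m+1)}\big)=\eps\sH+\Or(\eps^{n+1}).
\]
The operator $\JJ$ is bounded, and the evolution preserves $\|\cdot\|_{1,\infty}$. By \eqref{eq:nn}, replacing $\Pi^\eps_{n'}(t)$ by $\Pi_n^\eps(t)$ therefore costs $\Or(\eps^{n+1})$ at all times.\qed

\subsection{Proof of Corollary~\ref{cor:main}}
(i) Both $\rho$ and $\Pi_n^\eps$ have fibers of the same finite rank, so it suffices to show that $\|\rho-\Pi_n^\eps\|\le C\eps^{n+1}$. We use the time-dependent version of the NEASS construction, as in \cite{Teufel}.

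Let $F(t)=\eps f(t/T)$, and give its $j$-th derivative the degree $j+1$. A monomial of degree $j$ in $F$ and its derivatives is then $\Or(\eps^{j/m})$. We look for $\mathcal S(t)=\sum_{j=1}^{n'}\mathcal S_j(t)$, where $\mathcal S_j$ is a homogeneous polynomial of degree $j$ with self-adjoint off-diagonal coefficients in $\PO(\Hf,\Df)$. The projection $P=\e^{\iu\mathcal S}\Pi_0\e^{-\iu\mathcal S}$ satisfies
\begin{gather*}
\iu\,\partial_tP-[H_0-FY,P]=-\e^{\iu\mathcal S}[\mathcal K,\Pi_0]\e^{-\iu\mathcal S},\\
\mathcal K=\e^{-\iu\mathcal S}(H_0-FY)\e^{\iu\mathcal S}-\iu\,\e^{-\iu\mathcal S}\partial_t\e^{\iu\mathcal S}.
\end{gather*}
The part of $\mathcal K$ of degree $j\ge1$ is $\iu[H_0,\mathcal S_j]$ plus terms determined by $\mathcal S_1,\dots,\mathcal S_{j-1}$, and the off-diagonal part of these terms has coefficients in $\PO(\Hf)$. The map $\iu[H_0,\cdot]$ has an inverse from off-diagonal operators in $\PO(\Hf)$ to those in $\PO(\Hf,\Df)$ \cite[Proposition B.1]{MM}. So there is a unique choice of $\mathcal S_j$ which cancels this off-diagonal part. Taylor's formula then gives $[\mathcal K,\Pi_0]=\Or(\eps^{(n'+1)/m})$.

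At $t=-T$ we have $\mathcal S=0$. At $t=0$ all derivatives of $F$ vanish, and the recursion is the one defining the $A_j$, so that $P=\Pi^\eps_{n'}$. By Duhamel's formula, $\|\rho-\Pi^\eps_{n'}\|\le C\eps^{(n'+1)/m-m}$. Take $n'$ large and use \eqref{eq:nn}.

\smallskip
(ii) Each $H^\eps[k]$ has compact resolvent. The time averages therefore converge strongly in every fiber, to an operator commuting with $\e^{\iu tH^\eps[k]}$. On a lattice, $\tau$ is a finite sum of matrix elements, so we can pass to the limit in $\tau(\Pi_n^\eps(t))=\tau(\Pi_0)$ and in \eqref{eq:main}.

\smallskip
(iii) We use the superadiabatic iteration; compare \cite{JP,Nenciu}. Fix a contour around the spectrum of $H_0$ below $E_{\mathrm F}$. For some $r_0>0$, the resolvent of $H_0(\kk)$ on this contour is holomorphic and uniformly bounded for $|\operatorname{Im}\kk|<2r_0$. Put $P_0=\Pi_0$ and
\[
K_j=-\eps\,[[Y,P_j],P_j],
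\]
and let $P_{j+1}$ be the Riesz projection of $H_0+K_j$ for this contour. Since $[K_j,P_j]=-\eps[Y,P_j]$, we have
\begin{equation}\label{eq:iter}
[H^\eps,P_j]=[K_j-K_{j-1},P_j].
\end{equation}
Let $\|\cdot\|_j$ be the supremum norm on $|\operatorname{Im}\kk|<r_0-jb\eps$, where $b\ge1$ is a large constant and $j\le r_0/(2b\eps)$. Put $d_j=\|P_{j+1}-P_j\|_j$, so that $d_0\le C_0\eps$.

Suppose that $d_i\le2^{-i}C_0\eps$ for $i<j$. By Cauchy's estimate, $\|\nabla(P_{i+1}-P_i)\|_{i+1}\le Cd_i/(b\eps)$. Summing over $i$, we see that $\|P_j\|_j$ and $\|\nabla P_j\|_j$ are bounded independently of $j$ and $b$. Thus $\|K_j\|_j\le C\eps$, and $P_{j+1}$ is well defined. By the resolvent identity,
\[
d_j\le C\|K_j-K_{j-1}\|_j\le C(\eps+1/b)\,d_{j-1}\le d_{j-1}/2
\]
for $b$ large and $\eps$ small. This closes the induction.

Let $\Pi_*^\eps=P_j$ with $j=\lfloor r_0/(2b\eps)\rfloor$. It satisfies the hypotheses of Lemma~\ref{lem:zero}, and $\|[H^\eps,\Pi^\eps_*]\|\le C2^{-j}$ by \eqref{eq:iter}. Lemma~\ref{lem:zero} and Proposition~\ref{prop:stab} give the claim.\qed

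\section{Necessity of the hypotheses}\label{sec:counter}

The bound \eqref{eq:MM} holds for every direction of the field and for a wider class of continuum models. We now show that its uniform version \eqref{eq:main} does not.

\subsection{Incommensurate fields}
We use the following theorem of Krikorian \cite{Krikorian}. \emph{For almost every $\omega$, the maps of the form $\theta\mapsto Z(\theta+\omega)A_0Z(\theta)^{-1}$, with $A_0\in SU(2)$ and $Z\in C^\infty(\R/\Z,SU(2))$, are dense in $C^\infty(\R/\Z,SU(2))$.} Such maps are called reducible.

\begin{proposition}
Let $\mathcal X=\Gamma=\Z^2$, and let $e_y$ be parallel to $(\omega,1)$. For almost every $\omega$ there is a two-band model of type (TB) with $\sH\ne0$ such that, for all $\eps\in\{1/j:j\in\N\}$ and all bounded periodic $\rho$,
\[
\lim_{t\to\infty}\frac1t\int_0^t\tau(J\rho(s))\,\di s=0 .
\]
\end{proposition}

\begin{proof}
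Let $\mathcal F$ be the Fr\'echet space of smooth traceless Hermitian $2\times2$ matrix functions $H_0(\kk)$ on $\R^2/2\pi\Z^2$. Fix $\eps$. By subadditivity,
\[
\Phi(H_0):=\inf_{t>0}\frac1t\Big\|\int_0^t\alpha_s(J)\,\di s\Big\|
\]
is also the limit as $t\to\infty$. As an infimum of continuous functions, $\Phi$ is upper semicontinuous, so $\{\Phi=0\}$ is a $G_\delta$ subset of $\mathcal F$. We show that it is dense.

By \eqref{eq:U}, the operator $\int_0^t\alpha_s(J)\,\di s$ has the fibers $\iu\,\U^*\,(e_x\cdot\nabla_\kk)\,\U$. Let $t_0=2\pi\sqrt{1+\omega^2}/\eps$, $\kk_\theta=(2\pi\theta,0)$ and $A(\theta)=\U(t_0,\kk_\theta)\in SU(2)$. If $A$ is reducible, then
\[
\U(jt_0,\kk_\theta)=Z(\theta+j\omega)A_0^jZ(\theta)^{-1}
\]
has a $\theta$-derivative bounded uniformly in $j$. Writing $\U(t,\kk_\theta+\eps se_y)=\U(t+s,\kk_\theta)\,\U(s,\kk_\theta)^{-1}$ for $0\le s\le t_0$, we see that $\nabla_\kk\U$ is bounded uniformly in $t$. Hence $\Phi=0$.

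Any small perturbation $A\e^{\upsilon}$ of $A$, with $\upsilon(\theta)\in\mathfrak{su}(2)$, is produced by a small perturbation of $H_0$. Indeed, take $g\in C_c^\infty((0,t_0))$ real with integral one, and add $\iu g(s)\,\U(s,\kk_\theta)\,\upsilon(\theta)\,\U(s,\kk_\theta)^*$ to $H_0$ at the point $\kk_\theta+\eps se_y$. Density now follows from Krikorian's theorem.

By Baire's theorem, a dense set of $H_0$ has $\Phi=0$ for all $\eps=1/j$. This set meets the non-empty open set of Hamiltonians with a gap at zero and non-zero Chern number.
\end{proof}

For these models, the left-hand side of \eqref{eq:main} is at least $\eps|\sH|$ along a sequence $\eps\to0$. The Kubo formula then fails already at first order.

\subsection{Continuum models without magnetic field}
Let $\mathfrak h=\frac12p^2+V_0\cos(2\pi\,\cdot)$ on $L^2(\R)$. On $\R^2$ use the coordinates $u=x+y$ and $w=y$, and let $H_0=\mathfrak h_u+\mathfrak h_w$. For large $V_0$ the lowest band of $H_0$ is isolated, and we put $E_{\mathrm F}$ in the gap above it. This model satisfies the hypotheses of \cite{MM}, and the field is commensurate with $a=1$.

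\begin{proposition}
In this model, $\tau(J\,\Pi^\eps_n(t))/t\to-\eps\,\tau(\Pi_0)$ as $t\to\infty$. In particular, the current is unbounded.
\end{proposition}

\begin{proof}
We have $J=p_u-p_w$. The contribution of $p_u$ stays bounded, because $\mathfrak h_u$ is conserved. Moreover,
\[
\alpha_t(p_w)=p_w+\eps t+2\pi V_0\int_0^t\alpha_s(\sin2\pi w)\,\di s .
\]
It suffices to show that the time average of $\alpha_s(\sin2\pi w)$ tends weakly to zero. The operator $\mathfrak h-\eps w$ has purely absolutely continuous spectrum, since its potential is smooth with bounded derivatives \cite{BCDSSW}. By the RAGE theorem, it is enough to check that $\sin2\pi w$, multiplied on both sides by the resolvent of $\mathfrak h-\eps w$, is compact.

As the potential is bounded, we may use the resolvent of $\mathfrak s=\frac12p^2-\eps w$ instead. For $q\ne0$, the operators $\mathfrak s$ and $\e^{\iu qw}\mathfrak s\,\e^{-\iu qw}=\mathfrak s-qp+q^2/2$ have the commutator $\iu q\eps$. Up to scaling, they are unitarily equivalent to position and momentum on $L^2(\R)$. The product of their resolvents is therefore compact, as required.
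\end{proof}

\appendix
\section{Matrix elements between Landau levels}\label{app}

We prove Lemma~\ref{lem:fiber}(iii). Let $|n\rangle$ be the eigenvectors of the number operator $\mathcal N$ of a harmonic oscillator, and let $\mathsf D(z)$, $z\in\C$, be the displacement operators. Recall that $\langle n|\mathsf D(z)|n\rangle=\e^{-|z|^2/2}L_n(|z|^2)$, where $L_n$ is the Laguerre polynomial.

By \cite[Theorems 7.6.4 and 8.91.2]{Szego}, we have $|L_n(x)|\le C(nx)^{-1/4}$ for $1/n\le x\le1$, and $\e^{-x/2}|L_n(x)|\le Cn^{-1/4}$ for $x\ge1$. Together with the trivial bound $\e^{-x/2}|L_n(x)|\le1$, this gives
\[
\e^{-x/2}|L_n(x)|\le Cn^{-1/4}(1+x^{-1/4}),\qquad x>0,\ n\ge1 .
\]
Up to a phase, $\mathsf D(z)\e^{\iu t\mathcal N}\mathsf D(z)^*$ equals $\mathsf D(z(1-\e^{\iu t}))\,\e^{\iu t\mathcal N}$. Hence, for $|z|\ge c$, $n\ge1$ and all $n'$,
\begin{equation}\label{eq:laguerre}
\begin{aligned}
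|\langle n|\mathsf D(z)|n'\rangle|^2&=\frac1{2\pi}\int_0^{2\pi}\e^{-\iu n't}\langle n|\mathsf D(z)\e^{\iu t\mathcal N}\mathsf D(z)^*|n\rangle\,\di t\\
&\le Cn^{-1/4}\int_0^{2\pi}\big(1+|1-\e^{\iu t}|^{-1/2}\big)\,\di t\le Cn^{-1/4}.
\end{aligned}
\end{equation}

Both $G(k)$ and $G'(k)$ are linear combinations of the plane waves $\e^{\iu\gamma^*\cdot(x,y)}$, $\gamma^*\in\Gamma^*\setminus\{0\}$, with uniformly summable coefficients. It thus suffices to treat one plane wave. It maps the eigenspace $p_x=q$ to the eigenspace $p_x=q+\gamma^*\cdot e_x$. In the oscillator bases of \eqref{eq:Dspec}, it acts as $\mathsf D(z)$ times a phase, with $|z|^2=|\gamma^*|^2/(2B)\ge c$.

After compression by $Q_\Lambda$, we obtain a direct sum of blocks with at most $C\Lambda$ rows and columns. If $\eps R\le C_1\Lambda$, the claimed bound is trivial. If $\eps R>C_1\Lambda$ with $C_1$ large, then \eqref{eq:Dspec} shows that every basis vector in the range of $Q_\Lambda\chi_{\{|\xi|\ge R\}}$ has $n\ge c\,\eps R$. By \eqref{eq:laguerre}, the relevant entries are at most $C(\eps R)^{-1/8}$. Each block therefore has norm at most $C\Lambda(\eps R)^{-1/8}$.\qed

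\end{document}
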